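\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathrm{D}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mX}{\mathfrak{X}}
\newcommand{\weakstar}{\overset{*}{\rightharpoonup}}

\numberwithin{equation}{section}

\begin{document}

\title[Optical tomography in $L^\infty$ through adjoint states]{Inverse optical tomography in $L^\infty$ through adjoint states: a short proof and a correction}
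\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fluorescent Optical Tomography asks for a coefficient of a coupled elliptic Robin system to be recovered from boundary measurements. Katzourakis formulated it as the constrained minimisation of a regularised $L^\infty$ misfit, and obtained minimisers, Lagrange multipliers and variational inequalities as limits of their $L^p$ analogues. We give a short proof based on the adjoint system and one exact identity. It uses no Kuhn--Tucker theorem, no $BV$ compactness and no second order estimates, and it gives strong convergence under weaker hypotheses. The original statements need two corrections, both shown to be necessary by examples: the Tikhonov term survives in the limiting inequality, and $L^p$ minimisers need not be unique.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S1}

In Fluorescent Optical Tomography (FOT), a body containing a dye is illuminated, the dye emits light of a second wavelength, and this light is recorded at the surface. The unknown is the concentration $\xi$ of the dye. We refer to \cite{Ar, EFS} for the physical background.

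Let $\Om\subseteq\R^n$, $n\geq3$, be a bounded domain with $C^{1,1}$ boundary and outer normal $\mathrm n$. In the $i$-th of $N$ experiments, the exciting and the emitted fields $u_i,v_i:\Om\to\R^2\cong\mathbb C$ solve
\begin{equation}\label{sys}
\left\{
\begin{aligned}
-\mathrm{div}(\D u_i\,\A_\xi)+\K_\xi u_i&=S_i &&\text{in }\Om,\\
-\mathrm{div}(\D v_i\,\A_\xi)+\K_\xi v_i&=\xi\Hh u_i &&\text{in }\Om,\\
(\D u_i\,\A_\xi)\,\mathrm n+\gamma u_i&=s_i &&\text{on }\p\Om,\\
(\D v_i\,\A_\xi)\,\mathrm n+\gamma v_i&=0 &&\text{on }\p\Om,
\end{aligned}
\right.
\end{equation}
where
\[
\A_\xi:=\A+\frac{\lambda}{\kappa+\xi}\,\mathrm I_n,\qquad \K_\xi:=\K+\xi\,\mathrm I_2 .
\]
Throughout, we fix $m>n$ and $M,\alpha,\gamma,\lambda,a_0>0$, and we assume
\begin{equation}\label{hyp}
\left\{
\begin{aligned}
&\A\in C(\overline\Om;\R^{n\times n}),\quad \kappa\in C(\overline\Om),\quad \K,\Hh\in L^\infty(\Om;\R^{2\times2}),\\
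&\A\zeta\cdot\zeta\geq0\ \ (\zeta\in\R^n),\quad \kappa\geq a_0,\quad \K z\cdot z\geq a_0|z|^2\ \ (z\in\R^2),\\
&S_i\in L^{\frac{nm}{2n+m}}(\Om;\R^2),\quad s_i\in L^{\frac m2}(\p\Om;\R^2).
\end{aligned}
\right.
\end{equation}
The measurements are maps $v_i^\delta\in L^\infty(\p\Om;\R^2)$, to be matched on Borel sets $\Gamma_i\subseteq\p\Om$ with $\mH^{n-1}(\Gamma_i)>0$.

Working within the Calculus of Variations in $L^\infty$, which goes back to Aronsson \cite{A}, Katzourakis \cite{K} proposed to minimise the supremum of the misfit plus a Tikhonov term, subject to \eqref{sys} and to $0\leq\xi\leq M$. His main result, \cite[Theorem 15]{K}, is a system of optimality conditions for this problem. It rests on the approximation by $L^p$ minimisers \cite[Theorem 5]{K} and on their optimality conditions \cite[Theorem 8]{K}. (All our references to \cite{K} are to its arXiv version.) The only proof known to us is the original one. There, the constraint map is shown to be a $C^1$ submersion, multipliers are supplied by the Kuhn--Tucker theorem in Banach spaces, and they are normalised so as to have a weak* limit in $BV$. Products of gradients are then handled by difference quotients and interior $W^{2,m/2}$ estimates, at the price of assuming that $m>2n$ and that $\A,\kappa,\K,\Hh,S_i$ have one more derivative. The companion paper \cite{K2} treats operators independent of $\xi$, also through Kuhn--Tucker theory and normalised multipliers.

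We replace all these steps by two observations. First, the multipliers can be \emph{defined} by solving the adjoint system, whose datum is a measure on $\p\Om$. Weak* convergence of measures is norm convergence in $(W^{1,q})^*$ for $q>n$. Hence the multipliers converge strongly, and products of gradients cause no difficulty. Second, testing the direct system against the adjoint one gives an exact formula for the change in $v$ caused by a change in $\xi$. Together with convexity, this yields the variational inequality without differentiating either the constraint or the solution map.

Two assertions of \cite{K} are false as printed, and we do not prove them.
\begin{itemize}
\item In \cite[Theorem 8]{K} the Tikhonov term has the coefficient $\alpha m/p$, and so it is absent from the inequality in \cite[Theorem 15]{K}. The correct coefficient is $\alpha$: the factors $p$ and $m$ in \cite[Lemma 10]{K} cancel against the exponents $1/p$ and $1/m$. We prove the corrected inequalities, and Proposition \ref{P8} shows that the printed ones fail.
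\item The $L^p$ minimiser is claimed to be unique in \cite[Theorem 5(A)]{K}. Proposition \ref{P9} is a counterexample.
\end{itemize}
All other assertions of the three theorems are proved below, assuming only \eqref{hyp}. No result of \cite{K} is used. The one elliptic estimate we quote is the scalar $W^{1,q}$ estimate, a version of which is also the starting point of \cite{K}.

The tools are classical. Eliminating the state and introducing an adjoint state is the standard method of optimal control \cite{L}. Solving equations with measure data by duality is due to Stampacchia \cite{S}, and adjoint states in $W^{1,q'}$, $q>n$, are familiar from the work of Casas \cite{Ca} on state constraints. Supremal costs are studied by other means in \cite{GR, PS, Cl}, and least squares regularisation for FOT in \cite{EFS}. Our identity is of the type used by Alessandrini \cite{Al} for the conductivity problem, and leaving a convex term undifferentiated in a variational inequality is a standard device \cite[Chapter II]{ET}. Our contribution is to combine these into a short proof, together with the corrections and the removal of the extra hypotheses.

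Sections \ref{S2} and \ref{S3} contain the linear theory. Minimisers are constructed in Section \ref{S4}, and the optimality conditions for finite $p$ are derived in Section \ref{S5}. The main result is Theorem \ref{T6} in Section \ref{S6}. The counterexamples, which play no part in its proof, are in Section \ref{S7}.

\section{The Robin operator and its transpose}\label{S2}

We treat the $N$ experiments at once, regarding $u_i,v_i,S_i,s_i$ as the columns of $\R^{2\times N}$-valued maps $u,v,S,s$. A dot denotes the Euclidean inner product, $\D z:\D w:=\sum_k\D_kz\cdot\D_kw$, and $q':=q/(q-1)$. Unless a measure is displayed, integrals over $\Om$ and $\p\Om$ are taken with respect to $\mL^n$ and $\mH^{n-1}$. We set
\[
V_q:=W^{1,q}(\Om;\R^{2\times N}),\qquad \mC:=C(\overline\Om;[0,M]),
\]
give $\mC$ the uniform metric, and write $\mM$ for the space of $\R^{2\times N}$-valued Radon measures on $\p\Om$. For $\xi\in\mC$, let
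\[
\mB_\xi[z,w]:=\int_\Om\Big[\sum_{k,l}(\A_\xi)_{kl}\,\D_kz\cdot\D_lw+(\K_\xi z)\cdot w\Big]+\gamma\int_{\p\Om}z\cdot w .
\]

We use the following case of \cite[Theorem 2.8(ii)]{DK}; see also \cite{AQ}. \emph{Let $1<q<\infty$, let $\Om$ be a bounded $C^1$ domain, and let $B\in C(\overline\Om;\R^{n\times n})$ be uniformly elliptic, not necessarily symmetric. For all $f,g_1,\dots,g_n\in L^q(\Om)$ there is a unique $z\in W^{1,q}(\Om)$ such that}
\begin{equation}\label{neu}
\int_\Om\Big[\sum_{k,l}B_{kl}\,\D_kz\,\D_lw+zw\Big]=\int_\Om\Big[fw+\sum_l g_l\,\D_lw\Big]\qquad\forall\,w\in W^{1,q'}(\Om).
\end{equation}
Recall that every element of $(W^{1,q'}(\Om))^*$ has the form of the right hand side.

\begin{theorem}[Invertibility in $W^{1,q}$]\label{T1}
Let $1<q<\infty$ and $\xi\in\mC$. The operators
\[
L_\xi,\,L^\top_\xi:V_q\to(V_{q'})^*,\qquad L_\xi z:=\mB_\xi[z,\cdot\,],\quad L_\xi^\top z:=\mB_\xi[\,\cdot,z],
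\]
are isomorphisms, and their inverses depend continuously on $\xi$ in the operator norm.
\end{theorem}

\begin{proof}
Applied to each component with $B=\A_\xi$ or $B=\A_\xi^\top$, the left hand side of \eqref{neu} defines an isomorphism $V_q\to(V_{q'})^*$. Our operators differ from these by terms which factor through the compact maps $V_q\to L^q(\Om)$ and $V_q\to L^q(\p\Om)$. Hence they are Fredholm of index zero.

If $q\geq2$, then $V_q\subseteq V_{q'}$, so any $z$ in either kernel satisfies $0=\mB_\xi[z,z]\geq a_0\|z\|_{L^2}^2$. Thus both operators are isomorphisms. If $q<2$, they are the Banach space adjoints of the isomorphisms $L_\xi^\top,L_\xi:V_{q'}\to(V_q)^*$. Finally, both are Lipschitz functions of $\xi\in\mC$ in the operator norm, and inversion is continuous.
\end{proof}

\section{Well-posedness of the direct and the adjoint problem}\label{S3}

Let $n<q<\infty$ and $\xi\in\mC$. The weak form of \eqref{sys}, for $(u,v)\in V_{\frac m2}\times V_q$, is
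\begin{equation}\label{dir}
\left\{
\begin{aligned}
\mB_\xi[u,z]&=\int_\Om S\cdot z+\int_{\p\Om}s\cdot z &&\forall\,z\in V_{\frac m{m-2}},\\
\mB_\xi[v,w]&=\int_\Om\xi\,(\Hh u)\cdot w &&\forall\,w\in V_{q'}.
\end{aligned}
\right.
\end{equation}
Given also $\nu\in\mM$, the adjoint problem for $(\phi,\psi)\in V_{\frac m{m-2}}\times V_{q'}$ is
\begin{equation}\label{adj}
\left\{
\begin{aligned}
\mB_\xi[w,\psi]&=\int_{\p\Om}w\cdot\mathrm d\nu &&\forall\,w\in V_q,\\
\mB_\xi[z,\phi]&=\int_\Om\xi\,(\Hh z)\cdot\psi &&\forall\,z\in V_{\frac m2}.
\end{aligned}
\right.
\end{equation}

\begin{theorem}[Well-posedness and strong continuity]\label{T2}
Problems \eqref{dir} and \eqref{adj} have unique solutions $(u[\xi],v[\xi])$ and $(\phi[\xi,\nu],\psi[\xi,\nu])$, which do not depend on $q$. If $\xi_j\to\xi$ in $\mC$ and $\nu_j\weakstar\nu$ in $\mM$, then the corresponding solutions $(u,v,\phi,\psi)$ converge to those for $(\xi,\nu)$, strongly in
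\[
V_{\frac m2}\times V_q\times V_{\frac m{m-2}}\times V_{q'}\qquad\text{for every }q\in(n,\infty).
\]
\end{theorem}

\begin{proof}
Since $m>n\geq 3$, we have $1<\frac m{m-2}<n$, and the Sobolev exponent of $\frac m{m-2}$ is the H\"older conjugate of $\frac{nm}{2n+m}$. With the trace theorem, this shows that the first right hand side in \eqref{dir} defines some $f\in(V_{\frac m{m-2}})^*$. Next, $V_{\frac m2}\subseteq L^n$ and $V_{q'}\subseteq L^{n'}$, so
\[
\langle T_\xi z,w\rangle:=\int_\Om\xi\,(\Hh z)\cdot w
\]
defines an operator $T_\xi:V_{\frac m2}\to(V_{q'})^*$, linear in $\xi$ and of norm at most $C\|\xi\|_{L^\infty}$. Lastly, the trace map $V_q\to C(\p\Om)$ is compact, and weak* convergent sequences of functionals converge uniformly on compact sets. Hence $\nu\in(V_q)^*$, and $\nu_j\to\nu$ in the norm of $(V_q)^*$. The four equations read
\[
u=L_\xi^{-1}f,\qquad v=L_\xi^{-1}T_\xi u,\qquad \psi=(L_\xi^\top)^{-1}\nu,\qquad \phi=(L_\xi^\top)^{-1}T_\xi^*\psi,
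\]
so existence, uniqueness and convergence follow from Theorem \ref{T1}. The function $v$ found for one exponent $q$ also solves its equation for the smaller exponents, and $\psi$ for the larger ones. By uniqueness, nothing depends on $q$.
\end{proof}

\section{The inverse problem through reduced minimisation}\label{S4}

As in \cite{K}, let $|\cdot|_{(p)}:=(|\cdot|^2+p^{-2})^{1/2}$ and $\|g\|_{\dot L^p}:=(\fint|g|_{(p)}^p)^{1/p}$, where the slash denotes an average. Let $\|\cdot\|_{\dot L^\infty}:=\|\cdot\|_{L^\infty}$. For $n<p\leq\infty$, define
\[
F_p(v):=\sum_{i=1}^N\|v_i-v_i^\delta\|_{\dot L^p(\Gamma_i)},\qquad R(\xi):=\|\D^2\xi\|_{\dot L^m(\Om)},\qquad \mA:=W^{2,m}(\Om)\cap\mC .
\]
The problem of \cite{K} is to minimise $F_p(v)+\alpha R(\xi)$ over $\mX^p(\Om)$. For finite $p$ this is the class of triples $(u,v,\xi)\in V_{\frac m2}\times V_p\times\mA$ solving \eqref{sys}, and $\mX^\infty(\Om)$ is the intersection of these classes. By Theorem \ref{T2}, all of them equal $\{(u[\xi],v[\xi],\xi):\xi\in\mA\}$. The problem is therefore to minimise
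\[
\E_p(\xi):=F_p(v[\xi])+\alpha R(\xi),\qquad\xi\in\mA .
\]
For a minimiser $\xi_p$ we write $u_p:=u[\xi_p]$ and $v_p:=v[\xi_p]$.

\begin{theorem}[Minimisers and their convergence]\label{T3}
\leavevmode

\noindent{\rm(A)} For each $p\in(n,\infty)$, the functional $\E_p$ has a minimiser $\xi_p\in\mA$.

\noindent{\rm(B)} For any sequence of such minimisers with $p\to\infty$, there are a subsequence and a minimiser $\xi_\infty\in\mA$ of $\E_\infty$ such that $\E_p(\xi_p)\to\E_\infty(\xi_\infty)$ and
\[
\left\{
\begin{aligned}
\xi_p&\to\xi_\infty&&\text{weakly in }W^{2,m}(\Om)\text{ and strongly in }C^1(\overline\Om),\\
u_p&\to u_\infty&&\text{strongly in }V_{\frac m2},\\
v_p&\to v_\infty&&\text{strongly in }V_q\text{ for all }q<\infty,\text{ and uniformly on }\overline\Om.
\end{aligned}
\right.
\]
\end{theorem}

\begin{proof}
The quantity $\|g\|_{\dot L^p}$ is the $L^p$ norm of the pair $(g,1/p)$ with respect to a probability measure. Hence $R$ and $F_p$ are convex and continuous, $F_p(v)\to F_\infty(v)$ for each continuous $v$, and
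\begin{equation}\label{lip}
|F_p(v)-F_p(w)|\leq\sum_{i=1}^N\|v_i-w_i\|_{C(\p\Om)} .
\end{equation}
A sequence in $\mA$ on which $R$ is bounded is bounded in $W^{2,m}(\Om)$, by interpolation \cite[Theorem 7.28]{GT}. So a subsequence converges to an element of $\mA$, weakly in $W^{2,m}(\Om)$ and strongly in $C^1(\overline\Om)$. Along it, $R$ is lower semicontinuous and the states converge as in Theorem \ref{T2}. Applied to a minimising sequence, this proves (A).

Since $\alpha R(\xi_p)\leq\E_p(0)\leq\E_\infty(0)+N$, the same compactness gives $\xi_\infty$ and the displayed convergences. By \eqref{lip}, $F_p(v_p)\to F_\infty(v_\infty)$. Thus, for every $\eta\in\mA$,
\[
\E_\infty(\xi_\infty)\leq\liminf\E_p(\xi_p)\leq\limsup\E_p(\xi_p)\leq\lim\E_p(\eta)=\E_\infty(\eta).
\]
So $\xi_\infty$ is a minimiser, and $\eta=\xi_\infty$ gives the convergence of the minima.
\end{proof}

\section{Adjoint states and Lagrange multipliers for the \texorpdfstring{$p$}{p}-error}\label{S5}

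Let $n<p<\infty$. For continuous $v,w$ and for $\xi,h\in W^{2,m}(\Om)$, differentiation under the integral sign gives
\begin{equation}\label{der}
\begin{aligned}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}F_p(v+tw)&=\int_{\p\Om}w\cdot\mathrm d\nu_p(v),\\
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}R(\xi+th)&=\int_\Om\D^2h:\mu(\D^2\xi).
\end{aligned}
\end{equation}
Here, exactly as in \cite{K}, the columns of $\nu_p(v)\in\mM$ and the map $\mu$ are
\[
\nu_p(v)_i:=\frac{|v_i-v_i^\delta|_{(p)}^{p-2}\,(v_i-v_i^\delta)}{\mH^{n-1}(\Gamma_i)\,\|v_i-v_i^\delta\|^{p-1}_{\dot L^p(\Gamma_i)}}\,\mH^{n-1}\llcorner\Gamma_i,
\qquad
\mu(X):=\frac{|X|_{(m)}^{m-2}X}{\mL^n(\Om)\,\|X\|_{\dot L^m(\Om)}^{m-1}} .
\]
The denominators are bounded away from zero, so $v\mapsto\nu_p(v)$ is continuous from $C(\p\Om)$ to $\mM$.

Given a minimiser $\xi_p$, we define the multipliers $(\phi_p,\psi_p)$ as the solution of \eqref{adj} for $(\xi,\nu)=(\xi_p,\nu_p(v_p))$, and we set
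\begin{equation}\label{Gp}
G_p:=(\Hh u_p)\cdot\psi_p-u_p\cdot\phi_p-v_p\cdot\psi_p+\lambda\,\frac{\D u_p:\D\phi_p+\D v_p:\D\psi_p}{(\kappa+\xi_p)^2}.
\end{equation}
For $q=p$, the two equations \eqref{adj} are the two equations of \cite[Theorem 8]{K}. By Theorem \ref{T2}, they admit no other solution.

\begin{theorem}[Optimality conditions in $L^p$]\label{T4}
Let $n<p<\infty$ and let $\xi_p$ be any minimiser of $\E_p$. Then the multipliers $(\phi_p,\psi_p)\in V_{\frac m{m-2}}\times V_{p'}$ satisfy, in addition to \eqref{adj},
\begin{equation}\label{VIp}
\alpha\int_\Om\D^2(\eta-\xi_p):\mu(\D^2\xi_p)+\int_\Om(\eta-\xi_p)\,G_p\geq0\qquad\forall\,\eta\in\mA .
\end{equation}
\end{theorem}

The proof rests on the following identity.

\begin{lemma}\label{L5}
For $\xi,\eta\in\mC$ and $\nu\in\mM$, let $(\bar u,\bar v):=(u[\eta],v[\eta])$, let $(\phi,\psi):=(\phi[\xi,\nu],\psi[\xi,\nu])$, and set
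\[
G(\eta,\xi,\nu):=(\Hh\bar u)\cdot\psi-\bar u\cdot\phi-\bar v\cdot\psi+\lambda\,\frac{\D\bar u:\D\phi+\D\bar v:\D\psi}{(\kappa+\xi)(\kappa+\eta)} .
\]
Then
\begin{equation}\label{id}
\int_{\p\Om}\big(v[\eta]-v[\xi]\big)\cdot\mathrm d\nu=\int_\Om(\eta-\xi)\,G(\eta,\xi,\nu).
\end{equation}
Moreover, $G:\mC\times\mC\times\mM\to L^1(\Om)$ is sequentially continuous when $\mM$ has the weak* topology and $L^1(\Om)$ the norm topology.
\end{lemma}

\begin{proof}
Continuity follows from Theorem \ref{T2} and H\"older's inequality, with the exponents $n,n'$ for the first term. Let $(u,v):=(u[\xi],v[\xi])$. Using \eqref{adj}, and then \eqref{dir} for both $\xi$ and $\eta$, we find
\begin{align*}
\int_{\p\Om}(\bar v-v)\cdot\mathrm d\nu&=\mB_\xi[\bar v-v,\psi]=(\mB_\xi-\mB_\eta)[\bar v,\psi]+\int_\Om(\eta\Hh\bar u-\xi\Hh u)\cdot\psi,\\
\int_\Om\xi\,\big(\Hh(\bar u-u)\big)\cdot\psi&=\mB_\xi[\bar u-u,\phi]=(\mB_\xi-\mB_\eta)[\bar u,\phi].
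\end{align*}
Write $\eta\bar u-\xi u=(\eta-\xi)\bar u+\xi(\bar u-u)$ in the first line and insert the second. This gives \eqref{id}, because
\[
(\mB_\xi-\mB_\eta)[z,w]=\int_\Om(\eta-\xi)\Big[\frac{\lambda\,\D z:\D w}{(\kappa+\xi)(\kappa+\eta)}-z\cdot w\Big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For $\eta\in\mA$ and $0<t\leq1$, put $\eta_t:=\xi_p+t(\eta-\xi_p)\in\mA$ and $\nu^t:=\nu_p(v[\eta_t])$. Minimality, the convexity of $F_p$ and $R$, and \eqref{id} give
\begin{align*}
0\leq\E_p(\eta_t)-\E_p(\xi_p)&\leq\int_{\p\Om}\big(v[\eta_t]-v_p\big)\cdot\mathrm d\nu^t+t\alpha\big(R(\eta)-R(\xi_p)\big)\\
&=t\int_\Om(\eta-\xi_p)\,G(\eta_t,\xi_p,\nu^t)+t\alpha\big(R(\eta)-R(\xi_p)\big).
\end{align*}
As $t\to0$ we have $\nu^t\to\nu_p(v_p)$, so $G(\eta_t,\xi_p,\nu^t)\to G(\xi_p,\xi_p,\nu_p(v_p))=G_p$ in $L^1(\Om)$. Dividing by $t$, we obtain
\begin{equation}\label{cvx}
\alpha R(\xi_p)\leq\alpha R(\eta)+\int_\Om(\eta-\xi_p)\,G_p\qquad\forall\,\eta\in\mA .
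\end{equation}
Now replace $\eta$ by $\eta_t$ in \eqref{cvx} and take the right derivative at $t=0$. By \eqref{der}, the result is \eqref{VIp}.
\end{proof}

\section{Adjoint states and Lagrange multipliers for the \texorpdfstring{$\infty$}{infinity}-error}\label{S6}

We come to the main result. The normalising constants
\[
C_p:=\|\phi_p\|_{W^{1,\frac m{m-2}}(\Om)}+\|\psi_p\|_{W^{1,1}(\Om)}
\]
are needed only to recover the formulation of \cite[Theorem 15]{K}.

\begin{theorem}[Optimality conditions in $L^\infty$]\label{T6}
Assume \eqref{hyp}, with $m>n$, and let $\xi_p\to\xi_\infty$ be as in Theorem \ref{T3}{\rm(B)}. Along a further subsequence, $\nu_p(v_p)\weakstar\nu_\infty$ in $\mM$,
\begin{equation}\label{conv}
(\phi_p,\psi_p)\to(\phi_\infty,\psi_\infty)\quad\text{strongly in }V_{\frac m{m-2}}\times V_{q'}\text{ for all }q\in(n,\infty),
\end{equation}
and $C_p$ has a finite limit $C_\infty$. With $G_\infty$ given by \eqref{Gp} for $p=\infty$, we have
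\begin{gather}
\alpha\int_\Om\D^2(\eta-\xi_\infty):\mu(\D^2\xi_\infty)+\int_\Om(\eta-\xi_\infty)\,G_\infty\geq0,\label{VI}\\
\mB_{\xi_\infty}[w,\psi_\infty]=\int_{\p\Om}w\cdot\mathrm d\nu_\infty,\qquad
\mB_{\xi_\infty}[z,\phi_\infty]=\int_\Om\xi_\infty(\Hh z)\cdot\psi_\infty,\label{eqs}
\end{gather}
for all $\eta\in\mA$, all $w\in V_q$ with $q>n$, and all $z\in V_{\frac m2}$. The functional $h\mapsto\int_\Om\D^2h:\mu(\D^2\xi_\infty)$ is represented by a Radon measure on $\overline\Om$, and with this interpretation \eqref{VI} holds for all $\eta\in C(\overline\Om;[0,M])$. Furthermore:

\smallskip

\noindent{\rm(I)} $C_\infty=0$ if and only if $\nu_\infty=0$.

\smallskip

\noindent{\rm(II)} If $C_\infty>0$, then $(\phi_p,\psi_p)/C_p$ converges strongly in the spaces of \eqref{conv}, and in particular weakly* in $W^{1,\frac m{m-2}}\times BV$. Its limit satisfies \eqref{VI}--\eqref{eqs} with $\alpha/C_\infty$ and $\nu_\infty/C_\infty$ in place of $\alpha$ and $\nu_\infty$.
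\end{theorem}

\begin{proof}
By \eqref{lip} and \eqref{der}, the measures $\nu_p(v_p)$ have total variation at most $N$, so a subsequence has a weak* limit $\nu_\infty$. Let $(\phi_\infty,\psi_\infty)$ solve \eqref{adj} for $(\xi_\infty,\nu_\infty)$; this is \eqref{eqs}. Theorem \ref{T2} gives \eqref{conv}, and Lemma \ref{L5} gives $G_p\to G_\infty$ in $L^1(\Om)$. Since $R$ is weakly lower semicontinuous, \eqref{cvx} passes to the limit and holds for $p=\infty$. Differentiating along $\xi_\infty+t(\eta-\xi_\infty)$ as before, we obtain \eqref{VI}.

Write the left hand side of \eqref{VI} as $\Lambda(\eta-\xi_\infty)$, with $\Lambda$ linear on $W^{2,m}(\Om)$. If $h\in W^{2,m}(\Om)$ and $|h|\leq1$, the choices $\eta=M(1\pm h)/2$ give
\[
|\Lambda(h)|\leq\Lambda(1-2\xi_\infty/M).
\]
So $\Lambda$ is bounded in the uniform norm, and so is its first term, because $G_\infty\in L^1(\Om)$. This term is therefore a Radon measure on $\overline\Om$, and \eqref{VI} extends from $\mA$ to its uniform closure $\mC$.

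Finally, by \eqref{conv}, $C_p\to C_\infty=\|\phi_\infty\|_{W^{1,m/(m-2)}}+\|\psi_\infty\|_{W^{1,1}}$. If this is zero, then \eqref{eqs} shows that $\nu_\infty$ annihilates all smooth maps, so $\nu_\infty=0$. The converse follows from uniqueness in \eqref{adj}. This proves (I). For (II), divide \eqref{VI}--\eqref{eqs} by $C_\infty$ and note that $G_\infty$ is linear in $(\phi_\infty,\psi_\infty)$.
\end{proof}

\begin{remark}
According to \cite[Remark 4]{K}, the Hessian is used in the Tikhonov term because the gradient does not give enough regularity to reach the $L^\infty$ conditions. This obstacle disappears, since Theorem \ref{T2} requires only uniform convergence of $\xi$. Theorems \ref{T3}, \ref{T4} and \ref{T6} hold for $R(\xi)=\|\D\xi\|_{\dot L^m(\Om)}$ with the same proofs, once $\D^2$, $W^{2,m}$ and $C^1$ are replaced by $\D$, $W^{1,m}$ and $C^0$.
\end{remark}

\section{Necessity of the two corrections}\label{S7}

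In this section $\Om$ is the unit ball of $\R^n$, $m>2n$, $e:=(1,0)^\top\in\R^2$, and
\[
N=1,\quad\Gamma_1=\p\Om,\quad\A=0,\quad\K=\Hh=\mathrm I_2,\quad\kappa=\lambda=\gamma=1 .
\]
The sources will be smooth, so all the hypotheses of \cite{K} hold. After multiplication by $C_\infty$, the inequality printed in \cite[Theorem 15(II)]{K} reads
\begin{equation}\label{bad}
\int_\Om(\eta-\xi_\infty)\,G_\infty\geq0\qquad\text{for all }\eta\in\mC\text{ with }\eta=\xi_\infty\text{ on }\p\Om .
\end{equation}
It forces $\xi_\infty\in\{0,M\}$ almost everywhere on $\{G_\infty\neq0\}$, whereas a strong penalty forces $\xi_\infty$ to be nearly affine. We make these two requirements conflict.

\begin{proposition}[The Tikhonov term cannot be omitted]\label{P8}
Let $S=x_1e$, $s=2x_1e$, $v^\delta=e$, $M=\e$ and $\alpha=\e^{-3}$. If $\e>0$ is small enough, then \eqref{bad} fails, and $C_\infty>0$, for every choice of minimisers and subsequences in Theorem \ref{T6}.
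\end{proposition}

\begin{proof}
If $C_\infty=0$, then $G_\infty=0$ and \eqref{bad} holds, so it suffices to refute \eqref{bad}. Suppose that, along a sequence $\e\to0$, it holds for some limits $(\xi^\e,v^\e,\nu^\e,G^\e):=(\xi_\infty,v_\infty,\nu_\infty,G_\infty)$. By bounded almost everywhere approximation, it then holds for all measurable $\eta:\Om\to[0,\e]$. Passing to a subsequence, we have $\xi^\e/\e\weakstar a$ in $L^\infty(\Om)$ with $0\leq a\leq1$, and $\nu^\e\weakstar\nu$ with $|\nu|(\p\Om)\leq1$.

\emph{Step 1: $a$ is affine.} We have $\alpha R(\xi^\e)\leq\E_\infty(0)=1+\alpha/m$. By H\"older's inequality,
\[
\fint_\Om|\D^2\xi^\e|^2+m^{-2}\leq R(\xi^\e)^2\leq(m^{-1}+\e^3)^2 .
\]
Hence $\D^2(\xi^\e/\e)\to0$ in $L^2(\Om)$, and $\D^2a=0$.

\emph{Step 2: the limiting inequality.} We have $u[0]=x_1e$, $v[0]=0$ and $\phi[0,\nu]=0$. Let $\psi:=\psi[0,\nu]$. Since $\xi^\e\to0$ uniformly, Theorem \ref{T2} and Lemma \ref{L5}, applied with $M=1$, show that $v^\e\to0$ uniformly and that $G^\e\to G^0:=x_1\,(e\cdot\psi)$ in $L^1(\Om)$. Therefore $\int_\Om(\chi-a)\,G^0\geq0$ for all measurable $\chi:\Om\to[0,1]$. Taking for $\chi$ the indicator function of $\{G^0<0\}$, we get
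\begin{equation}\label{bang}
a=1\ \text{ a.e.\ on }\{G^0<0\},\qquad a=0\ \text{ a.e.\ on }\{G^0>0\}.
\end{equation}

\emph{Step 3: $G^0$ takes both signs.} For fixed $\e$, convexity gives
\[
\int_{\p\Om}(v_p-e)\cdot\mathrm d\nu_p(v_p)\geq F_p(v_p)-F_p(e)=F_p(v_p)-\frac1p .
\]
Letting $p\to\infty$ and then $\e\to0$, we find $-\int_{\p\Om}e\cdot\mathrm d\nu\geq1$. As $|\nu|(\p\Om)\leq1$, it follows that $\nu=-e\,\sigma$ for a probability measure $\sigma$. Let $0\leq f\in C_c^\infty(\Om)$ with $f\not\equiv0$, and let $w\in C^\infty(\overline\Om)$ solve $-\Delta w+w=f$ in $\Om$ with $\p_{\mathrm n}w+w=0$ on $\p\Om$. By the strong maximum principle and Hopf's lemma \cite[Section 3.2]{GT}, $w>0$ on $\overline\Om$. Hence
\[
\int_\Om f\,(e\cdot\psi)=\mB_0[we,\psi]=-\int_{\p\Om}w\,\mathrm d\sigma<0 .
\]
Taking $f$ supported in $\{x_1>0\}$ and then in $\{x_1<0\}$, we see that both sets in \eqref{bang} have positive measure. No affine function $a$ can then satisfy \eqref{bang}.
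\end{proof}

In this example, the version of \eqref{VIp} with $\alpha m/p$ in place of $\alpha$ also fails for all large $p$. Otherwise its first term would tend to zero along a sequence of minimisers, which would give \eqref{bad}. The large size of $\alpha$ is immaterial. Multiplying $S,s,v^\delta,\alpha$ by one positive constant multiplies $\E_\infty$ and the function $G$ by that constant, and the proof applies with any such rescaling.

\begin{proposition}[Minimisers need not be unique]\label{P9}
Let $S=e$ and $s=0$. There are $M>0$ and a constant $v^\delta\neq0$ such that $\E_p$ has at least two minimisers, for all $p\in(n,\infty]$ and all $\alpha>0$.
\end{proposition}

\begin{proof}
For constant $\xi\equiv t\geq0$, uniqueness shows that $u[t]$ and $v[t]$ are radial multiples of $e$. So $v[t]=c(t)e$ on $\p\Om$, where $c$ is continuous and $c(0)=0$. For $t>0$, the maximum principle and Hopf's lemma give first $0<e\cdot u[t]\leq(1+t)^{-1}$, and then $0<c(t)\leq t(1+t)^{-2}$. Thus $c(t)\to0$ as $t\to\infty$, and $c(t_1)=c(t_2)>0$ for some $t_1<t_2$. Take $M=t_2$ and $v^\delta=c(t_1)e$. At both $\xi\equiv t_1$ and $\xi\equiv t_2$, each of the two terms of $\E_p$ takes its least possible value.
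\end{proof}

\end{document}
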